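\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\conj}{\mathbf{conj}}

\title[Sparse spectrally rigid sets from the shadow lemma]{Sparse spectrally rigid sets from the shadow lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\gf)$ be a compact, negatively curved Riemannian manifold. Cantrell proved that almost every direction in $\pi_1(M)$ contains arbitrarily sparse sets of conjugacy classes that determine the marked length spectrum of any negatively curved metric on $M$. We give a short proof of this theorem that uses only basic hyperbolic geometry and Sullivan's shadow lemma. It needs no symbolic coding, thermodynamic formalism or ergodic theory.
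\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\gf)$ be a compact, connected Riemannian manifold of dimension at least two, whose sectional curvatures are negative and whose boundary is empty or totally geodesic. Write $\G=\pi_1(M)$. The marked length spectrum $\ell_\gf:\conj(\G)\to\R_{\ge0}$ records the length of the closed geodesic in each conjugacy class. It is conjectured to determine $\gf$ up to isometry, and for closed surfaces this is a theorem of Otal \cite{Ota} and Croke \cite{Cro}.

One can ask how much of $\ell_\gf$ is needed to recover the rest. A set $E\subset\conj(\G)$ is \emph{spectrally rigid} if any two negatively curved metrics on $M$ whose marked length spectra agree on $E$ have equal marked length spectra. Homology classes are spectrally rigid \cite{GRH}, as are sets that are large enough in terms of density or growth \cite{DMR,CR23,Can26}. Much smaller examples were found in the setting of Outer Space by Kapovich \cite{Kap}, who showed that the initial segments of a random ray in a free group form a rigid set. Cantrell \cite{Can23} then proved that, for manifolds, rigid sets can be as sparse as one likes and can be found in almost every direction. Our aim is to give a simple proof of his result.

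To state it, identify $\G$ with the orbit of a base point in the universal cover of $M$. Let $d_\gf$ be the resulting metric on $\G$, let $o$ be the identity, and let $\nu_\gf$ be a Patterson--Sullivan measure for $d_\gf$ on the Gromov boundary $\partial\G$. A sequence $(\xi_k)_{k\ge0}$ in $\G$ is a \emph{$D$-rough geodesic ray} if $d_\gf(\xi_i,\xi_j)$ differs from $|i-j|$ by at most $D$ for all $i,j$.

\begin{theorem}[{Cantrell \cite[Theorem 1.1]{Can23}}]\label{thm.main}
There is $D>0$ such that $\nu_\gf$ almost every $\xi\in\partial\G$ is the end point of a $D$-rough geodesic ray $(\xi_k)_{k\ge0}$ for $d_\gf$, with $\xi_0=o$, that has the following properties.
\begin{enumerate}
\item For every $N\ge1$ the set $\{[\xi_k]:k\ge N\}$ is spectrally rigid.
\item For every $f:\R_{>0}\to\R_{>0}$ with $\lim_{T\to\infty}f(T)=\infty$ there are indices $n_1<n_2<\cdots$ such that $E=\{[\xi_{n_k}]:k\ge1\}$ is spectrally rigid and
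\[
\#\{[x]\in E:\ell_\gf[x]<T\}\le f(T)\quad\text{for all }T>0.
\]
\end{enumerate}
\end{theorem}

As in \cite{Can23}, our rays also satisfy $\ell_\gf[\xi_k]=d_\gf(o,\xi_k)+O(1)$. Forgetting the direction gives the following.

\begin{corollary}\label{cor.main}
Every function $f$ as above bounds the counting function of some spectrally rigid set.
\end{corollary}

In \cite[Section 1]{Can26} the existence of arbitrarily sparse rigid sets is also credited to a work of Hao, which we have not seen. We know of no earlier proof of Theorem \ref{thm.main} other than the original one.

\subsection{Ideas behind the proof}
The overall plan is that of Kapovich and Cantrell. A typical ray should contain a copy of every $x\in\G$, running from some $\xi_i$ to some $\xi_j$. Following \cite[Section 3.1]{Can23}, one then recovers the length of $x$ in any metric, up to a bounded error, by subtracting the lengths of $[\xi_i]$ and $[\xi_j]$. Two classes suffice for each $x$ and they can be taken far out along the ray, which gives sparseness.

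The work lies in finding the copies. In \cite{Can23} this is done by building a Patterson--Sullivan measure on the Cannon coding of $\G$ and comparing it with Gibbs measures, with the help of the Ruelle--Perron--Frobenius Theorem. That argument also relies on two structure theorems for the coding, one identifying its maximal components and one representing a power of each conjugacy class by a loop. We replace all of this with two observations.
\begin{enumerate}
\item[(a)] The elements of $\G$ that `end in $x$' form a coarsely dense set, because $\G$ fixes no point of $\partial\G$ (Lemma \ref{lem.dense}). The same lemma supplies the points $\xi_k$.
\item[(b)] There is a radius $r$ such that, for any coarsely dense set, almost every ray passes within $r$ of infinitely many of its points (Proposition \ref{prop.hit}).
\end{enumerate}

Both are proved in full below, and both have precedents. Observation (a) is a form of Yang's Extension Lemma \cite[Lemma 2.14]{Yan19}, which Wan, Xu and Yang \cite{WXY} applied to marked length spectra. Correcting an element by a bounded amount so that its translation length is close to its displacement is an idea that goes back to Abels, Margulis and Soifer \cite{AMS}; see \cite{DGLM,CR22} for hyperbolic groups. Observation (b) is an instance of the classical principle that porous sets are null for doubling measures; see \cite[Section 11]{SW} for a related use. Together they give a coarse version of the known fact that Myrberg limit points have full measure \cite{Myr,Tuk,Yan22,Cou}. None of these results is assumed in the proof of Theorem \ref{thm.main}.

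\subsection{Organisation of the paper}
Section \ref{sec.prelim} lists the standard facts that we use. In Section \ref{sec.proof} we define a set of directions $V\subset\partial\G$, show that its points satisfy the conclusions of Theorem \ref{thm.main}, and then show that it has full measure. Section \ref{sec.gen} treats word metrics on general hyperbolic groups.

\section{Preliminaries}\label{sec.prelim}

\subsection{Hyperbolic spaces and translation lengths}
We refer to \cite{BH,GH} for background. The universal cover $(X,d)$ of $(M,\gf)$ is a proper $\mathrm{CAT}(\kappa)$ space for some $\kappa<0$. We regard $\G$ as a subset of $X$, so that $d$ restricts to $d_\gf$, and we write $|x|=d(o,x)$. Balls in $\G$ are finite. The group $\G$ is non-elementary hyperbolic, so it fixes no point of $\partial\G=\partial X$. A subset of $\G$ is \emph{$C$-dense} if every point of $X$ is within distance $C$ of it, and \emph{coarsely dense} if it is $C$-dense for some $C$. For example, $\G$ is $\operatorname{diam}(M)$-dense.

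Let $(x,y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$ be the Gromov product. Since $X$ is hyperbolic, there is $\delta\ge0$ such that for all $w,x,y,z\in X$
\begin{gather}
d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+2\delta,\label{eq.four}\\
d(w,[x,y])\le(x,y)_w+\delta,\label{eq.thin}
\end{gather}
where $[x,y]$ is the geodesic from $x$ to $y$ \cite[Ch.~2]{GH}. We measure the cancellation in a product of two elements $a,b\in\G$ by
\[
\Delta(a,b)=|a|+|b|-|ab|=2(a^{-1},b)_o=2(o,ab)_a\ \ge0.
\]
If $\gf_*$ is another negatively curved metric on $M$, we write $|\cdot|_*$, $\ell_*$ and $\Delta_*$ for the corresponding quantities. The lifts of $\gf$ and $\gf_*$ are quasi-isometric, so by the Morse Lemma \cite[Ch.~5, Prop.~15(i)]{GH} there is $\lambda>0$ with
\begin{equation}\label{eq.morse}
\Delta_*(a,b)\le\lambda\Delta(a,b)+\lambda\quad\text{for all }a,b\in\G.
\end{equation}

Recall that $\ell_\gf[x]=\lim_{n\to\infty}|x^n|/n$. The next lemma and its proof are well known \cite[Ch.~9]{CDP}, \cite{Ore}. It applies equally to $\gf_*$, with its own value of $\delta$.

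\begin{lemma}\label{lem.length}
For all $x\in\G$ we have $|x|-\Delta(x,x)-2\delta\le\ell_\gf[x]\le|x|$.
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. Put $u_n=|x^n|$. The left hand side equals $\tau=u_2-u_1-2\delta$, which we may assume is positive. Applying \eqref{eq.four} to $o,x^n,x^{n-1},x^{n+1}$ gives $u_n+\tau\le\max\{u_{n-1},u_{n+1}\}$. Since $u_0\le u_1$, induction shows that $u_{n+1}\ge u_n+\tau$ for all $n\ge1$.
\end{proof}

\subsection{Shadows}
For $\xi\in\partial\G$ let $c_\xi:[0,\infty)\to X$ be the unit speed geodesic ray from $o$ to $\xi$. The topology on $\partial\G$ is that of pointwise convergence of these rays. By convexity of $d$, along any sequence of values $n\to\infty$,
\begin{equation}\label{eq.conv}
\text{if }d(c_{\zeta_n}(n),c_\eta(n))\text{ stays bounded, then }\zeta_n\to\eta.
\end{equation}
The \emph{shadow} of $y\in\G$ with radius $L$ is the open set
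\[
O_L(y)=\{\xi\in\partial\G: d(y,c_\xi(t))<L\text{ for some }t\ge0\}.
\]
Let $v$ be the exponential growth rate of $d_\gf$. Sullivan's shadow lemma \cite{Sul}, \cite[Prop.~6.1]{Coo} states that there is $r>0$ such that, for each $L\ge r$, the quantity $e^{v|y|}\nu_\gf(O_L(y))$ is bounded above and below by positive constants independent of $y\in\G$. We fix this $r$ from now on. For each $L\ge r$ there is therefore $B_L>0$ with
\begin{equation}\label{eq.shadow}
\nu_\gf(O_L(y))\le B_L\,\nu_\gf(O_r(y))\quad\text{for all }y\in\G.
\end{equation}
This is the only property of the probability measure $\nu_\gf$ that we use.

\section{Proof of the main theorem}\label{sec.proof}

\subsection{Constructing the sparse spectrally rigid sets}
We begin by showing that cancellation can always be avoided by moving a bounded distance.

\begin{lemma}\label{lem.dense}
There is $C>0$ such that the sets
\[
Q=\{y\in\G:\Delta(y,y)\le C\}\quad\text{and}\quad P_x=\{y\in\G:\Delta(y,x)\le C\}\quad(x\in\G)
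\]
are all $C$-dense.
\end{lemma}

\begin{proof}
Let $S$ be a finite generating set for $\G$ that contains $o$. We claim that
\[
C_0=\sup_{a,b\in\G}\ \min_{s\in S}\Delta(as,b)
\]
is finite. If not, there are $a_n,b_n\in\G$ with $(s^{-1}a_n^{-1},b_n)_o\to\infty$ for every $s\in S$. Then $|b_n|\to\infty$, so along a subsequence $b_n\to\beta\in\partial\G$, and hence $s^{-1}a_n^{-1}\to\beta$ for every $s\in S$. Taking $s=o$ gives $a_n^{-1}\to\beta$. Thus $s^{-1}\beta=\beta$ for every $s\in S$, and $\G$ fixes $\beta$, a contradiction.

Let $\sigma=\max_{s\in S}|s|$ and take $a\in\G$. The claim with $b=x$ gives $s\in S$ with $\Delta(as,x)\le C_0$. With $b=a$ it gives $s\in S$ with $\Delta(as,as)\le\Delta(as,a)+2\sigma\le C_0+2\sigma$. Since $d(a,as)\le\sigma$, we can take $C=C_0+2\sigma+\operatorname{diam}(M)$.
\end{proof}

Given $\xi\in\partial\G$, put $\xi_0=o\in Q$ and for $k\ge1$ choose
\[
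\xi_k\in Q\quad\text{with}\quad d(\xi_k,c_\xi(k))\le C.
\]
Then $(\xi_k)_{k\ge0}$ is a $D$-rough geodesic ray ending at $\xi$, where $D=2C$.

\begin{definition}\label{def.V}
Let $V$ be the set of $\xi\in\partial\G$ such that, for every $x\in\G$, there are infinitely many $y\in P_x$ with $\xi\in O_r(yx)$.
\end{definition}

\begin{proposition}\label{prop.rigid}
If $\xi\in V$ then $(\xi_k)_{k\ge0}$ has properties \textup{(1)} and \textup{(2)} of Theorem \ref{thm.main}.
\end{proposition}

\begin{proof}
Set $R=2C+r+\delta+1$. Say that a pair of indices $(i,j)$ \emph{marks} $x\in\G$ if
\[
d(\xi_i,y)\le R\quad\text{and}\quad d(\xi_j,yx)\le R\quad\text{for some }y\in P_x.
\]
Suppose that $y\in P_x$ and $\xi\in O_r(yx)$, and let $q$ be a point of $c_\xi$ with $d(q,yx)<r$. Then $(o,q)_y\le(o,yx)_y+r\le C+r$. By \eqref{eq.thin}, both $y$ and $yx$ lie within $C+r+\delta$ of $c_\xi$, so each lies within $R$ of some $\xi_k$. As $\xi\in V$, we can take $|y|$ as large as we like. Hence every $x$ is marked by pairs $(i,j)$ with $\min\{i,j\}$ arbitrarily large.

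Now let $\gf_*$ be any negatively curved metric on $M$. If $(i,j)$ marks $x$ then
\begin{equation}\label{eq.key}
\ell_*[\xi_j]-\ell_*[\xi_i]=|\xi_j|_*-|\xi_i|_*+O(1)=|yx|_*-|y|_*+O(1)=|x|_*+O(1),
\end{equation}
where the errors depend on $\gf_*$ but not on $x,y,i,j$. The first equality follows from $\xi_i,\xi_j\in Q$, \eqref{eq.morse} and Lemma \ref{lem.length}. The second holds because $|\cdot|_*$ is bounded on the finite set $\{a\in\G:|a|\le R\}$. The third follows from $y\in P_x$ and \eqref{eq.morse}.

It follows that $\{[\xi_k]:k\in I\}$ is spectrally rigid whenever every $x\in\G$ is marked by a pair of indices from $I$. Indeed, if $\ell_{\gf_1}=\ell_{\gf_2}$ on this set then \eqref{eq.key} shows that $|x|_1-|x|_2$ is bounded on $\G$. Replacing $x$ by $x^n$, dividing by $n$ and letting $n\to\infty$ gives $\ell_{\gf_1}[x]=\ell_{\gf_2}[x]$. Taking $I=\{k:k\ge N\}$ proves (1).

For (2), list $\G$ as $x_1,x_2,\ldots$ and choose $T_m>0$ such that $f\ge2m$ on $[T_m,\infty)$. By Lemma \ref{lem.length} we have $\ell_\gf[\xi_k]\ge k-2C-2\delta$. So we can mark $x_m$ by a pair with $i_m,j_m\ge m$ and $\ell_\gf[\xi_{i_m}],\ell_\gf[\xi_{j_m}]\ge T_m$. Let $n_1<n_2<\cdots$ enumerate all of the indices $i_m,j_m$. Then $E=\{[\xi_{n_k}]:k\ge1\}$ is spectrally rigid. If one of the two classes chosen for $x_m$ has length less than $T$, then $T>T_m$ and so $m\le f(T)/2$. Hence at most $f(T)$ classes in $E$ have length less than $T$.
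\end{proof}

\subsection{Typical rays and coarsely dense sets}
The point of the next result is that the radius $r$ does not depend on the set $P$.

\begin{proposition}\label{prop.hit}
If $P\subset\G$ is coarsely dense, then $\nu_\gf$ almost every point of $\partial\G$ lies in $O_r(y)$ for infinitely many $y\in P$.
\end{proposition}

\begin{proof}
The set $P$ has countably many finite subsets, and it stays coarsely dense when any one of them is removed. It is therefore enough to show, for every coarsely dense $P$, that the closed set
\[
K=\partial\G\setminus\bigcup_{y\in P}O_r(y)
\]
is null. Choose $L\ge r$ such that every point of $X$ is at distance less than $L$ from $P$. For $n\ge1$ put
\[
A_n=\{y\in P: d(y,c_\zeta(n))<L\text{ for some }\zeta\in K\}\quad\text{and}\quad F_n=\sum_{y\in A_n}\mathbf{1}_{O_r(y)}.
\]
The shadows $O_L(y)$ with $y\in A_n$ cover $K$, so by \eqref{eq.shadow}
\[
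\nu_\gf(K)\le\sum_{y\in A_n}\nu_\gf(O_L(y))\le B_L\int F_n\,d\nu_\gf.
\]
By the bounded convergence theorem, it suffices to show that the functions $F_n$ are uniformly bounded and tend to $0$ pointwise.

Suppose that $y\in A_n$ and $\eta\in O_r(y)$. There are $\zeta\in K$ and $t\ge0$ such that $c_\zeta(n)$ and $c_\eta(t)$ are both at distance less than $L$ from $y$. Comparing their distances to $o$ gives $|t-n|<2L$, and so
\[
d(y,c_\eta(n))<3L\quad\text{and}\quad d(c_\zeta(n),c_\eta(n))<4L.
\]
The first inequality shows that $F_n(\eta)\le\#\{a\in\G:|a|<6L\}$. If $F_n(\eta)>0$ for infinitely many $n$, then the second inequality and \eqref{eq.conv} show that $\eta$ is a limit of points of $K$, and so $\eta\in K$. This is impossible, since every $F_n$ vanishes on $K$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $d(y,yx)=|x|$, Lemma \ref{lem.dense} shows that $\{yx:y\in P_x\}$ is $(C+|x|)$-dense for each $x\in\G$. Applying Proposition \ref{prop.hit} to these countably many sets gives $\nu_\gf(V)=1$. The theorem now follows from Proposition \ref{prop.rigid}.
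\end{proof}

\section{Generalisations}\label{sec.gen}

The same argument gives the version of Theorem \ref{thm.main} for word metrics in \cite[Section 4]{Can23}. Let $\G$ be any non-elementary hyperbolic group, and let $(X,d)$ be its Cayley graph for a finite generating set. Call a left invariant pseudo-metric on $\G$ \emph{admissible} if it satisfies \eqref{eq.four} for some $\delta$ and \eqref{eq.morse} for some $\lambda$. Call $E\subset\conj(\G)$ \emph{rigid for admissible pseudo-metrics} if any two of them whose translation lengths agree on $E$ differ by a bounded function. The orbit metrics of points in Outer Space are admissible. So are all members of the class $\overline{\mathcal D}_\G$ considered in \cite{Can23}, which satisfy \eqref{eq.morse} by their definition and the Morse Lemma, and are hyperbolic by \cite[Lemma 6.3]{CR22}.

\begin{theorem}\label{thm.gen}
Theorem \ref{thm.main} holds for the word metric $d$, its translation length function and its Patterson--Sullivan measure, with rigidity for admissible pseudo-metrics in place of spectral rigidity.
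\end{theorem}

\begin{proof}
The only new feature is that rays from $o$ to $\xi$ are no longer unique. After enlarging $\delta$, any two such rays $c,c'$ satisfy $d(c(t),c'(t))\le\delta$ for all $t$. Choose one of them to be $c_\xi$. Define $O_L(y)$ to be the set of $\xi$ for which \emph{every} ray from $o$ to $\xi$ meets the open ball of radius $L$ about $y$. The complement of this set is closed by the Arzel\`a--Ascoli Theorem, and \eqref{eq.shadow} again holds by \cite[Prop.~6.1]{Coo}. Statement \eqref{eq.conv} holds because its hypothesis gives $(\zeta_n,\eta)_o\ge n-O(1)$.

Lemma \ref{lem.dense} is unchanged, with $1$ in place of $\operatorname{diam}(M)$. The proof of Proposition \ref{prop.rigid} uses only the admissibility of the two metrics being compared, and it shows that they differ by a bounded function. In the proof of Proposition \ref{prop.hit} we cover $K$ by the shadows $O_{L+\delta}(y)$ with $y\in A_n$, and replace $B_L$ by $B_{L+\delta}$. The conclusion follows as before.
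\end{proof}

\begin{remark}
In both theorems the Patterson--Sullivan measure can be replaced by any Borel probability measure on $\partial\G$ that satisfies \eqref{eq.shadow} for some $r$ and all $L\ge r$. The proof does not require it to be ergodic, or even quasi-invariant.
\end{remark}

\end{document}
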